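\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{THEOREM}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\calo}{\mathcal{O}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\Pin}[1]{\mathbb{P}^{#1}}
\newcommand{\sel}{(S,L)}

\title[Adjoint bundles which are not spanned]{A short proof of the classification of polarized surfaces whose adjoint bundles are not spanned}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Besana and Di Rocco classified the ample and globally generated line bundles $L$ on smooth complex projective surfaces for which $K+L$ has a base point. A short proof of their theorem is given, in which all degrees are treated at once. The rank two bundle attached to a base point is shown to carry a pencil of sections, and the exceptional pairs are read off from this pencil. Neither Bogomolov instability nor any earlier classification of polarized surfaces is used.
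\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample and spanned line bundle on a smooth complex projective surface $S$ with canonical bundle $K$. The pairs $\sel$ for which $|K+L|$ has base points were determined by Sommese and Van de Ven \cite{So,VdV,SV} for $L$ very ample, and by Reider \cite{Re} for $L^2\ge 5$. Reider attaches a rank two bundle to a base point, and needs the bound on $L^2$ to make it Bogomolov unstable. Besana and Di Rocco \cite{BD} settled the remaining degrees by other means and arrived at the following statement.

\begin{theo}[{\cite[Theorem 1.1]{BD}}]\label{main}
For an ample and spanned line bundle $L$ on a smooth complex projective surface $S$, the system $|K+L|$ fails to be free exactly in the following cases:
\begin{itemize}
\item[i)] $\sel$ is $(\Pin2,\calo(1))$ or $(\Pin2,\calo(2))$;
\item[ii)] $\sel$ is a scroll over a smooth curve;
\item[iii)] $|L|$ makes $S$ a double cover of a quadric cone $Q\subset\Pin3$, branched at the vertex and along the curve cut on $Q$ by a general surface of odd degree $2a+1$;
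\item[iv)] $L^2=4$, $q(S)>0$, $h^0(L)=3$, and for each point $x$ of the nonempty set $Bs|K+L|$ exactly one curve of $|L-x|$ has the form $A+B$, with $A$ and $B$ irreducible, reduced and ample, $AB=1$, $A\equiv B$, $\calo_A(B)=\calo_A(x)$ and $h^0(A)=h^0(B)=1$.
\end{itemize}
\end{theo}

In iii), \emph{general} means that the surface misses the vertex and meets $Q$ transversely. In iv), the word \emph{nonempty} is implicit in \cite{BD}; see Remark \ref{nonempty}.

The proof in \cite{BD}, which appears to be the only one in the literature, treats $L^2=1,2,3,4$ separately and quotes Reider's theorem for $L^2\ge5$. It also relies on \cite{SV}, on Fujita's classifications of pairs of small $\Delta$-genus and of hyperelliptic pairs \cite{Fu1,Fu2}, and on two theorems of Mendes Lopes \cite{ML} about base points on $1$-connected curves.

None of these results is needed here. The main observation, Proposition \ref{key}, is that Reider's bundle $E$ has at least two independent sections, whatever the value of $L^2$. Since $c_2(E)=1$, some section must then vanish along a curve, except for $(\Pin2,\calo(1))$. This takes the place of Bogomolov's theorem and leads directly to the decomposition $A+B$ (section \ref{any}). Cases iii) and iv) follow by counting sections (section \ref{four}). Only textbook tools are used, chiefly Serre's construction and duality, the Hodge index theorem, and the hard Lefschetz theorem for $1$-forms.

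Several ideas are borrowed. The use of holomorphic $1$-forms and of the Lefschetz isomorphism goes back to Sommese \cite{So}. In \cite[Proposition 3.1]{BD}, following Andreatta and Sommese, it is applied to the dualizing sheaves of curves in $|L|$; here it produces sections of $E$. The passage from two sections of a rank two bundle to a pencil on a curve is familiar; see \cite{La} for such techniques. The index computation in Theorem \ref{split} is the usual one for numerical connectedness; compare \cite{VdV}, \cite[Lemma 2.6]{ML} and its recent use in \cite{CDM}. The restrictions to $A$ in sections \ref{four} and \ref{proof} have counterparts in \cite[Lemma 6.2 and \S5.2]{BD}, and a cone is obtained from a pencil of degree one in \cite[Proposition 4.1]{BDL}.

\section{Notation}

From now on $S$ is a smooth connected complex projective surface, $L$ is ample and spanned, and $\psi$ is the morphism defined by $|L|$. Since $\psi$ is finite, $h^0(L)\ge3$, and $H^0(L)$ restricts to a space of dimension at least two on every curve. We write $q=h^1(\calo_S)=h^0(\Omega^1_S)$, $\sim$ and $\equiv$ for linear and numerical equivalence, $\cali_x$ for the ideal sheaf of a point $x$, and $|L-x|$ for the curves of $|L|$ through $x$. The base locus $Bs|K+L|$ is all of $S$ if $|K+L|$ is empty. A \emph{scroll} is a pair $(\mathbb{P}(V),\calo_{\mathbb{P}(V)}(1))$, with $V$ a rank two bundle on a smooth curve.

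Three standard facts are recalled with their proofs.

\begin{lemma}\label{easy}
Let $\Gamma$ be an effective divisor on $S$.
\begin{itemize}
\item[a)] If $\Gamma$ is integral and $\Gamma\not\simeq\Pin1$, then $h^0(N)\le\deg N$ for every line bundle $N$ of positive degree on $\Gamma$.
\item[b)] If $\Gamma\simeq\Pin1$ is ample, then $h^0(\calo_S(\Gamma))=\Gamma^2+2$. If also $\Gamma^2=1$, then $S=\Pin2$ and $\Gamma$ is a line.
\item[c)] If $L\Gamma=1$ and $\Gamma^2=0$, then $\sel$ is a scroll.
\end{itemize}
\end{lemma}

\begin{proof}
a) Subtracting smooth points reduces the claim to $\deg N=1$. In that case two independent sections would give a finite birational morphism $\Gamma\to\Pin1$, that is, an isomorphism.

b) By Kodaira vanishing $H^1(\calo_S)$ injects into $H^1(\calo_\Gamma)=0$. The sequence $0\to\calo_S\to\calo_S(\Gamma)\to\calo_{\Pin1}(\Gamma^2)\to0$ then shows that $\calo_S(\Gamma)$ is spanned, with $\Gamma^2+2$ independent sections. For $\Gamma^2=1$ they give a finite birational morphism $S\to\Pin2$.

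c) An effective divisor of $L$-degree one is integral, and is isomorphic to $\Pin1$ by a). A smooth rational curve of self-intersection zero is a fibre of a morphism $\pi$ onto a smooth curve \cite[Proposition V.4.3]{BHPV}. All fibres of $\pi$ have $L$-degree one, so $\pi$ is a $\Pin1$-bundle and $\sel$ is the scroll of $\pi_*L$.
\end{proof}

\section{The key tools}

In this and the next two sections $x$ is a point of $Bs|K+L|$. Being a base point of $|K+L|$ is the Cayley--Bacharach condition for a single point. So Serre's construction (\cite{GH}, \cite[Theorem 5.1.1]{HL}) gives a rank two vector bundle $E$ and an exact sequence
\begin{equation}\label{serre}
0\longrightarrow\calo_S\xrightarrow{\ t_0\ }E\xrightarrow{\ t_0\wedge\ }\cali_x\otimes L\longrightarrow0 .
\end{equation}
Here $\det E=L$, $c_2(E)=1$, and the zero scheme of $t_0$ is the reduced point $x$.

Let $t$ be any nonzero section of $E$, and let $B\ge0$ be the divisorial part of its zero scheme. Then $t$ comes from a section of $E(-B)$ with finite zero scheme $Z$, whose Koszul complex gives
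\begin{equation}\label{koszul}
0\to\calo_S(B)\to E\to\cali_Z(L-B)\to0,\qquad B(L-B)+\deg Z=1 .
\end{equation}

A section $s\in H^0(\cali_x\otimes L)$ is said to \emph{lift} if $s=t_0\wedge t$ for some $t\in H^0(E)$. By \eqref{serre}, the sections which lift form a space of dimension $h^0(E)-1$. Since $s(x)=0$, the differential $ds(x)\in T_x^*S\otimes L_x$ is well defined.

\begin{prop}\label{key}
A section $s\in H^0(\cali_x\otimes L)$ lifts if $\eta(x)\wedge ds(x)=0$ for all $\eta\in H^0(\Omega_S^1)$. Consequently:
\begin{itemize}
\item[a)] $s$ lifts if its divisor is singular at $x$, or if $q=0$;
\item[b)] some nonzero $s$ lifts.
\end{itemize}
\end{prop}

\begin{proof}
The obstruction to lifting $s$ is the image of the class of \eqref{serre} under
$s^*\colon\mathrm{Ext}^1(\cali_x\otimes L,\calo_S)\to\mathrm{Ext}^1(\calo_S,\calo_S)$. By Serre duality $s^*$ is the transpose of the multiplication map
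$$s\colon H^1(K)\longrightarrow H^1(\cali_x(K+L)),$$
so it suffices to show that this map is zero.

Trivialize $L$ on an affine cover $\{U_i\}$, with transition functions $g_{ij}$, so that $s$ is given by functions with $s_i=g_{ij}s_j$. The hard Lefschetz theorem says that cup product with $c_1(L)$ is an isomorphism $H^0(\Omega^1_S)\to H^1(K)$. Thus every class in $H^1(K)$ is represented by a cocycle $\eta\wedge dg_{ij}/g_{ij}$ with $\eta\in H^0(\Omega^1_S)$. Its product with $s$, written in the trivialization over $U_i$, is
$$s_i\,\eta\wedge\frac{dg_{ij}}{g_{ij}}\;=\;\eta\wedge ds_i-g_{ij}\,\eta\wedge ds_j .$$
By hypothesis the local sections $\eta\wedge ds_i$ of $K+L$ lie in $\cali_x(K+L)$. So the right hand side is a coboundary with values in that sheaf, and $s$ lifts.

Part a) is immediate. For b), note that every holomorphic $2$-form vanishes at $x$, because $L$ is spanned and $x\in Bs|K+L|$. In particular all products $\eta\wedge\eta'$ vanish there, so the covectors $\eta(x)$ lie on one line of $T^*_xS$. The hypothesis therefore imposes at most one linear condition on $s$, whereas $h^0(\cali_x\otimes L)\ge2$.
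\end{proof}

\section{Polarized surfaces of arbitrary degree}\label{any}

\begin{lemma}\label{curve}
If $\sel\ne(\Pin2,\calo(1))$, then some nonzero section of $E$ vanishes along a curve.
\end{lemma}

\begin{proof}
Suppose that none does. By \eqref{koszul}, the zero scheme of each nonzero section of $E$ is then one reduced point.

By Proposition \ref{key} there is a curve $C\in|L|$ with an equation of the form $t_0\wedge t=0$. If $h^0(L)\ge4$ we take $C$ singular at $x$, as part a) of that proposition allows. The points of $C$ are exactly the zeros of the members of the pencil $\lambda t_0+\mu t$. Hence $t_0$ and $t$ have no common zero, since it would be the only point of $C$. They therefore generate a line subbundle of $E|_C$ and define a morphism $C\to\Pin1$, whose scheme-theoretic fibres are the zero schemes of the members of the pencil. Every fibre is one reduced point, so this morphism is a surjective closed immersion, and $C\simeq\Pin1$.

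In particular $C$ is smooth, so $h^0(L)=3$ by the choice of $C$. Lemma \ref{easy} b) now gives $L^2=1$ and $\sel=(\Pin2,\calo(1))$.
\end{proof}

A curve $A+B\in|L|$ will be called \emph{split at $x$} if $A$ and $B$ are integral and ample, $A\equiv B$, $AB=1$, and $x$ is a smooth point of $A$ with $\calo_A(B)=\calo_A(x)$. The case $A=B$ is allowed.

\begin{theo}\label{split}
Suppose that $\sel$ is not as in i) or ii) of Theorem \ref{main}. Then $L^2=4$, and there are a curve $A+B\in|L|$ split at $x$ and an exact sequence
\begin{equation}\label{ext}
0\to\calo_S(B)\to E\to\calo_S(A)\to0 .
\end{equation}
\end{theo}

\begin{proof}
Apply \eqref{koszul} to a section $t$ given by Lemma \ref{curve}, so that $B\neq0$. As $t$ is not a constant multiple of $t_0$, \eqref{serre} shows that $t_0\wedge t\neq0$. So the image of $t_0$ in $H^0(L-B)$ is nonzero. Its divisor $A$ contains $x$, because $t_0(x)=0$.

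The integers $\alpha=LA$ and $\beta=LB$ are positive, and their sum is $L^2$. By \eqref{koszul} and the Hodge index theorem,
$$1\ \ge\ 1-\deg Z\ =\ AB\ =\ \alpha-A^2\ \ge\ \alpha-\frac{\alpha^2}{\alpha+\beta}\ =\ \frac{\alpha\beta}{\alpha+\beta}\ >\ 0 .$$
Hence $AB=1$ and $Z=\emptyset$, which gives \eqref{ext}. Moreover $A^2=\alpha-1$, $B^2=\beta-1$ and $1/\alpha+1/\beta\ge1$. Since $\sel$ is not a scroll, Lemma \ref{easy} c) excludes $\alpha=1$ and $\beta=1$. Thus $\alpha=\beta=2$ and $L^2=4$.

Now $L(A-B)=(A-B)^2=0$, so $A\equiv B$ by the index theorem. Both divisors are numerically equivalent to $\frac12L$, hence ample, and then integral because $A^2=B^2=1$. Finally, $t_0|_A$ is a section of the subbundle $\calo_A(B)$ of $E|_A$, and its zero scheme is the reduced point $x$. So $x$ is a Cartier divisor on $A$, hence a smooth point, and $\calo_A(B)=\calo_A(x)$.
\end{proof}

\section{Polarized surfaces of degree four}\label{four}

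In this section $\sel$ is not as in i) or ii), so that Theorem \ref{split} applies.

\begin{lemma}\label{count}
Let $A+B\in|L|$ be any curve split at $x$. Then:
\begin{itemize}
\item[a)] every member of $|B|$ contains $x$, and so $A+B$ is singular at $x$;
\item[b)] $h^0(A)=h^0(B)=h^0(L)-2$, and $h^0(L)$ is $3$ or $4$.
\end{itemize}
\end{lemma}

\begin{proof}
Neither $A$ nor $B$ is isomorphic to $\Pin1$, for otherwise Lemma \ref{easy} b) would give $\sel=(\Pin2,\calo(2))$. So Lemma \ref{easy} a) applies to both curves.

On $A$, the bundle $\calo_A(B)=\calo_A(x)$ has only one section up to scalars, and this section vanishes at $x$. This proves a).

Since $LA=2$, the image of $H^0(L)$ in $H^0(L|_A)$ has dimension exactly two. Hence $h^0(B)=h^0(L)-2$, and in the same way $h^0(A)=h^0(L)-2$. Finally $h^0(B)\le1+h^0(\calo_B(B))\le2$.
\end{proof}

\begin{prop}\label{cone}
If $h^0(L)=4$, then $\sel$ is as in iii).
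\end{prop}

\begin{proof}
Let $A+B$ be split at $x$. By Lemma \ref{count}, $|B|$ is a pencil with base point $x$. A member through a second point of $A$ contains $A$, because $AB=1$, and it equals $A$, because it has the same $L$-degree. Thus $A\sim B$ and $L\sim2A$.

Let $u,v$ be a basis of $H^0(A)$. Since $A$ is integral and $A^2=1$, the scheme $u=v=0$ is the reduced point $x$. Complete $u^2,uv,v^2$ to a basis of $H^0(L)$ by a section $w$, so that $w(x)\ne0$. Then $\psi=(u^2:uv:v^2:w)$ maps $S$ onto a quadric cone $Q$, with degree $L^2/2=2$, and $x$ is the only point over the vertex.

In a local analytic frame of $\calo_S(A)$ with square $w$, the functions $u,v$ are coordinates at $x$ and $\psi(u,v)=(u^2,uv,v^2)$. So the vertex is an isolated branch point. Away from it $\psi$ is a double cover of smooth surfaces, and its branch divisor $D$ is smooth. As $D$ stays away from the vertex, it is a Cartier divisor on $Q$. It is therefore cut by a surface, of degree $m$ say, because $Q$ is projectively normal and $\mathrm{Pic}(Q)$ is generated by $\calo_Q(1)$.

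The Hurwitz formula gives $2K\sim\psi^*(2K_Q+D)\sim(m-4)L$, so $KA=m-4$. Adjunction on $A$ then yields $m=2a+1$, where $a=p_a(A)\ge1$.
\end{proof}

\begin{prop}\label{irregular}
If $h^0(L)=3$, then $\sel$ is as in iv).
\end{prop}

\begin{proof}
By Lemma \ref{count}, the split curve of Theorem \ref{split} has $h^0(A)=h^0(B)=1$. Then \eqref{ext} gives $h^0(E)\le2$. So the sections which lift span at most a line in the two-dimensional space $H^0(\cali_x\otimes L)$. By Proposition \ref{key} a), it follows that $q>0$, and that at most one curve of $|L|$ is singular at $x$. By Lemma \ref{count} a), $A+B$ is thus the only curve split at $x$. This holds for every $x\in Bs|K+L|$.
\end{proof}

\section{Proof of the Reider-type Theorem 1.1}\label{proof}

\begin{proof}
Suppose that $|K+L|$ has a base point and that $\sel$ is not as in i) or ii). By Theorem \ref{split} and Lemma \ref{count}, $h^0(L)$ is $4$ or $3$. Propositions \ref{cone} and \ref{irregular} give iii) and iv) respectively.

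Conversely, $K+L$ has negative degree on a line in case i), and on a fibre in case ii). In case iv) the base locus is nonempty by definition.

In case iii), take a plane which cuts $Q$ in two distinct lines. Away from the vertex these lines are linearly equivalent Cartier divisors, and the fibre of $\psi$ over the vertex is finite. So the plane pulls back to a curve $A+B\in|L|$, where $A\sim B$ and the two have no common component. Then $A$ is ample with $A^2=AB=L^2/4=1$. Hence $A$ is integral, $B$ cuts on it a single smooth point $x$, and $(K+L)|_A=\omega_A(x)$. By Riemann--Roch $h^0(\omega_A(x))=p_a(A)=h^0(\omega_A)$, so every section of $K+L$ vanishes at $x$.
\end{proof}

\begin{rem}\label{nonempty}
The condition on base points in iv) must not be read as holding vacuously. Let $N$ be a line bundle of degree four on an elliptic curve $\Gamma$, and let $S\subset\Pin2\times\Gamma$ be a general member of $|\calo(2)\boxtimes N|$. The projection $S\to\Pin2$ is finite of degree four; let $L$ be the pull-back of $\calo(1)$. Then $L^2=4$ and $q>0$, and $h^0(L)=3$ because $\calo(-1)\boxtimes N^{-1}$ has no cohomology. But $K+L$ is the pull-back of $N$, which is spanned. Pairs which do satisfy iv) are constructed in \cite[\S5.2]{BD}.
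\end{rem}

\end{document}
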